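\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{Shortest filtered resolutions of regular holonomic $\mathcal{D}$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\bigrad}{\operatorname{bigr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ch}{\operatorname{ch}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemme}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}
\maketitle

\begin{abstract}
We prove that every regular holonomic algebraic $\D$-module on a smooth quasi-projective complex variety of dimension $n$ has a good filtration whose graded module is Cohen--Macaulay. More precisely, the graded module is a successive extension of graded modules of pure Hodge modules, although the $\D$-module need not carry a Hodge structure. The filtration can be chosen so that the bigraded module defined by the Kashiwara--Malgrange filtration along a given submanifold is Cohen--Macaulay too. The minimal filtered and bifiltered free resolutions then have length $n$, the least possible value. We also obtain Cohen--Macaulay filtrations on a class of irregular modules which contains the Fourier transforms of all regular holonomic modules.
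\end{abstract}

\section*{Introduction}

Over a polynomial ring, a free resolution of a graded module is at least as long as the codimension of the module. By the Auslander--Buchsbaum formula, the minimal resolution attains this bound exactly when the module is Cohen--Macaulay.

For $\D$-modules, the useful resolutions are those adapted to the order filtration $F$ and to the $V$-filtration along a submanifold. They are the input of the algorithms for restriction and de Rham cohomology, and T.~Oaku and N.~Takayama \cite{OT} introduced minimal resolutions to make this input small. M.~Granger and T.~Oaku \cite{GO} proved that a germ of an analytic $\D$-module with a good filtration $(F_d)$, or a good bifiltration $(F_{d,k})$, has a unique minimal resolution. In the first case its Betti numbers are those of $\gr^FM$. R.~Arcadias \cite{Ar} showed that, when $F_{d,k}=F_d\cap V_k$, the Betti numbers in the second case are those of
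\[
\bigrad M=\bigoplus_{d,k}\frac{F_{d,k}M}{F_{d-1,k}M+F_{d,k-1}M}
\]
over the commutative ring $\bigrad\D$. He computed them for the graph embedding of a quasi-homogeneous isolated singularity.

These resolutions are minimal for a given filtration, and their length depends on it. Let $M\neq0$ be holonomic in $n$ variables. Since $\mathrm{Ext}^n_{\D}(M,\D)\neq0$, no free resolution of $M$ has length less than $n$. A minimal filtered resolution can be twice as long: take $M=\C\{x\}$, with $F_{-1}=0$, $F_0$ the maximal ideal and $F_1=M$. So the problem of finding the shortest filtered resolution is the following one.
\begin{quote}
\emph{Does a holonomic module have a good filtration $F$ such that $\gr^FM$ is Cohen--Macaulay?}
\end{quote}
One can always make $\gr^FM$ free of embedded components (see \cite{Bj}), and for regular $M$ one can make its annihilator radical \cite{KK}. Neither property implies the Cohen--Macaulay property. The main known case is M.~Saito's theorem for the Hodge filtration of a mixed Hodge module \cite{Sa88,Sa90}; see \cite{BSY} for the meaning of the property on the de Rham complex. But Hodge modules are special. Already a connection of rank one with a monodromy of modulus different from $1$ is not one of them.

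In this article we answer the question for all regular holonomic algebraic modules, with arbitrary monodromy and arbitrary singular support.
\begin{quote}
\emph{Let $M$ be a regular holonomic $\D$-module on a smooth quasi-projective complex variety $X$ of dimension $n$. Then $M$ has a global good filtration $F$ such that $\gr^FM$ is a successive extension of modules $\gr^FP$, where the $P$ are pure Hodge modules with complex coefficients. In particular $\gr^FM$ is Cohen--Macaulay} (Theorem \ref{main}).

\emph{Given a smooth subvariety $S$ of $X$, with Kashiwara--Malgrange filtration $V$, one can choose $F$ so that $F\cap V$ is a good bifiltration and $\bigrad M$ is Cohen--Macaulay. The minimal filtered and bifiltered free resolutions of the nonzero germs of $M$ then have length exactly $n$} (Theorem \ref{length}).
\end{quote}
It follows that Saito's vanishing theorem holds for a suitable filtration on any regular holonomic module (Corollary \ref{vanishing}). The first statement extends to direct images of exponential twists of regular modules, which are usually irregular (Theorem \ref{exp} and Corollary \ref{fourier}). We do not treat general irregular modules, nor analytic germs which are not algebraic. The filtrations we construct are not canonical.

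The starting point is C.~Simpson's filtration on a flat bundle, whose graded object is a semistable Higgs bundle \cite{Si10}. We use it in the logarithmic form due to A.~Langer \cite{La14,La22}, together with T.~Mochizuki's correspondence \cite{Mo}. This gives Cohen--Macaulay filtrations on the two extensions $a_!E$ and $a_*E$ of a suitable connection $E$. The difficulty is that a simple module is the \emph{image} of a morphism $a_!E\to a_*E$. This morphism need not be strict, and images of Cohen--Macaulay modules need not be Cohen--Macaulay.

Section 1 recalls what we need on $V$-filtrations and Hodge modules. In section 2 we enrich $\gr^FM$ with the graded modules of all the $V$-filtrations attached to $M$. We prove that a nonzero morphism between the enriched objects of two simple Hodge modules is an isomorphism (Proposition \ref{schur}). This yields a class of filtered modules which is stable under images of arbitrary $\D$-linear maps (Proposition \ref{image}). In section 3 we show that $a_!E$ and $a_*E$ belong to this class. The theorems are proved in section 4.

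\section{Filtrations and Hodge modules}

\subsection{Conventions}

Varieties are smooth and quasi-projective over $\C$, except for supports of modules. We use algebraic right $\D$-modules; the results do not depend on the side. Filtrations $F$ are increasing and exhaustive, with $F_k=0$ for $k\ll0$, and $\gr$ means $\gr^F$.

A coherent module is \emph{Cohen--Macaulay of dimension $m$} if this holds at each closed point of its support. This property is stable under extensions. We write $a_*$ and $a_!$ for the two direct images of holonomic modules, and $a_+$ when $a$ is proper. They are exact when $a$ is affine and quasi-finite. Normal crossing divisors are simple.

\subsection{$V$-filtrations}

\emph{Notation:} we fix a $\Q$-linear map $\lambda:\C\to\Q$ with $\lambda(1)=1$. It will play the role of the real part.

Let $S\subset X$ be given in local coordinates $(x,t)$ by $t_1=\dots=t_p=0$. Let $V^\bullet\D_X$ be the decreasing filtration in which $t_i$ has degree $1$ and $\partial_{t_i}$ has degree $-1$. For $\beta\in\Q$, the set $\lambda^{-1}([\beta,\beta+1))$ is a system of representatives of $\C/\Z$. By \cite{Ka}, a holonomic module $M$ therefore has a unique good $V$-filtration $(V^{\beta+k}M)_{k\in\Z}$ such that
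\begin{equation}\label{bfunction}
\begin{array}{c}
V^\beta M/V^{\beta+1}M\ \text{is killed by}\ b\bigl(-\textstyle\sum t_i\partial_{t_i}\bigr),\\[2pt]
\text{for some $b\neq0$ with roots in}\ \lambda^{-1}([\beta,\beta+1)).
\end{array}
\end{equation}
The functors $V^\beta$ are exact. When the roots are rational, this is the usual filtration indexed by $\Q$.

If $H=\{u=0\}$ is a smooth hypersurface of $W$, we put $\D_{W,H}=V^0\D_W$. This is the ring of differential operators logarithmic along $H$.

\subsection{Hodge modules}

We first introduce a complex. Let $\pi:Y\to W$ be projective and let $D\subset Y$ be a normal crossing divisor. Let $(E,\nabla)$ be a vector bundle with an integrable connection logarithmic along $D$. Suppose that $E$ is filtered by subbundles, with $\nabla F_k\subset\Omega^1_Y(\log D)\otimes F_{k+1}$. Take $\mathcal R=\D_W$, or $\mathcal R=\D_{W,H}$ if $\pi^{-1}H\subset D$. Then $\pi^*\mathcal R$ has a logarithmic connection which commutes with right multiplication. We put
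\[
K(E,\mathcal R)=R\pi_*\bigl(\Omega^\bullet_Y(\log D)\otimes E\otimes\pi^*\mathcal R\bigr)[\dim Y].
\]
Its filtration $F_k$ is given in degree $l$ by $\Omega^l_Y(\log D)\otimes F_{k+l}(E\otimes\pi^*\mathcal R)$. The complex $\gr K(E,\mathcal R)$ has coherent cohomology over $\gr\mathcal R$. It depends only on the graded logarithmic Higgs bundle $(\gr E,\theta=\gr\nabla)$, and a short exact sequence of such Higgs bundles gives a distinguished triangle.

If $\gr K(E,\mathcal R)$ is concentrated in degree $0$, induction on $k$ shows that the same holds for each $F_kK(E,\mathcal R)$. Then $H^0K(E,\mathcal R)$ has a good filtration with graded module $H^0\gr K(E,\mathcal R)$.

By a \emph{variation} we mean a polarizable complex variation of Hodge structure with quasi-unipotent monodromy at infinity. For a variation $\VV$ on $Y\setminus D$, let $\VV^{\geq\beta}$ and $\VV^{>0}$ be the Deligne extensions whose residues have eigenvalues in $[\beta,\beta+1)$ and in $(0,1]$. The Hodge filtration extends to them by subbundles.

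By a \emph{Hodge module} we mean an algebraic mixed Hodge module with complex coefficients and quasi-unipotent monodromy. These are the direct summands of the complexifications of Saito's modules with real coefficients; see \cite[\S3.2]{DS} and \cite{SS}. A shift of $F$ gives again a Hodge module. We use the following results of \cite{Sa88,Sa90}.

\begin{description}
\item[(H1)] Hodge modules on $X$ form an abelian category of finite length, on which $\gr$ is exact. Each $\gr P$ is Cohen--Macaulay of dimension $\dim X$. The simple objects are pure, and are the intermediate extensions of the variations with irreducible local system on smooth locally closed subvarieties. The Hodge filtration on such a local system is unique up to a shift \cite[1.13]{De87}.

\item[(H2)] Hodge modules are stable under the cohomological direct images and under smooth inverse images. The filtered direct image by a projective morphism is strict and computes the Hodge filtration.

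\item[(H3)] Let $t=0$ be a smooth hypersurface, $j$ the inclusion of its complement, and $\gr_V^\beta=V^\beta/V^{>\beta}$. The functors $P\mapsto F_kV^\beta P$ are exact, and $\gr_V^\beta P$ with the induced filtration underlies a Hodge module on the hypersurface. The map
\[
t:F_kV^\beta P\to F_kV^{\beta+1}P
\]
is bijective for $\beta>0$, and also for $\beta=0$ if $P=j_*j^*P$. In these cases $F_kV^\beta P=V^\beta P\cap j_*j^*F_kP$. The map
\[
\partial_t:F_k\gr_V^{\beta+1}P\to F_{k+1}\gr_V^\beta P
\]
is bijective for $\beta<0$. It is onto for $\beta=0$ if $P$ has no nonzero quotient supported in $t=0$.

\item[(H4)] (\cite[3.11]{Sa90}, with (H2).) Let $\VV$ be a variation on $U=Y\setminus D$ and let $a=\pi|_U$. Then $K(\VV^{\geq0},\D_W)$ and $K(\VV^{>0},\D_W)$ are strict. Their filtered cohomology modules underlie the Hodge modules $H^ia_*\VV$ and $H^ia_!\VV$ respectively.
\end{description}

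\begin{definition}
A graded $\gr\D_X$-module is \emph{of Hodge type} if it has a finite filtration by graded submodules whose quotients are of the form $\gr P$, with $P$ a simple Hodge module on $X$.
\end{definition}

By (H1), such a module is Cohen--Macaulay of dimension $\dim X$.

\subsection{Tests}

We need $V$-filtrations along submanifolds, along graphs of functions, and along divisors on blow-ups of $X$. The following notion covers the three cases.

\begin{definition}
A \emph{test} $\tau$ on $X$ is a diagram
\[
X\stackrel{q}{\longleftarrow}W'\stackrel{i}{\longrightarrow}W^\circ\stackrel{j}{\longrightarrow}W\stackrel{u}{\longrightarrow}\A^1,
\]
where $q$ and $u$ are smooth, $i$ is a closed immersion, and $W^\circ$ is the complement of $H=\{u=0\}$.
\end{definition}

Let $M$ be holonomic with a good filtration. We put $M_\tau=i_+q^*M$, with its usual filtration. In local coordinates, $M_\tau$ is a direct sum of shifted copies of $\OO_{W'}\otimes_{\OO_X}M$. Hence $\gr(M_\tau)=(\gr M)_\tau$ for an exact functor $G\mapsto G_\tau$ on graded modules. Using the $V$-filtration along $H$, we define a filtered $\D_{W,H}$-module by
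\[
V^\beta_\tau M=V^\beta j_*M_\tau,\qquad F_kV^\beta_\tau M=V^\beta_\tau M\cap j_*F_kM_\tau .
\]
Thus $\gr V^\beta_\tau M$ is a submodule of $j_*(\gr M)_\tau$. Multiplication by $u$ is a filtered isomorphism from $V^\beta_\tau M$ to $V^{\beta+1}_\tau M$.

\begin{lemme}\label{hodgetest}
The functor $P\mapsto\gr V^\beta_\tau P$ is exact on Hodge modules. The module $\gr V^\beta_\tau P$ is coherent over $\gr\D_{W,H}$, and its reduction modulo $u$ is locally on $H$ a $\gr\D_H$-module of Hodge type. If $W$ is the product of $H$ with a curve on which $u$ is a coordinate, this holds globally on $H$.
\end{lemme}

\paragraph{Proof}
We may suppose $\beta>0$. By (H3), our filtration is then induced by the Hodge filtration of $j_*P_\tau$, and the functor is exact. The reduction modulo $u$ is $\gr(V^\beta/V^{\beta+1})$. Local coordinates, or a product decomposition, make it a $\gr\D_H$-module. It is a successive extension of the modules $\gr\gr_V^\gamma$ with $\beta\leq\gamma<\beta+1$, so it is of Hodge type.

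Each graded piece of $\gr V^\beta_\tau P$ is $\OO_W$-coherent. The module is generated in bounded degrees both modulo $u$ and on $W^\circ$. By Nakayama's lemma it is generated in bounded degrees on $W$. $\square$

\medskip
Now let $X_0\subset X$ be open and let $\iota:X_0\to X'$ be a closed immersion. Let $t:X'\to\A^p$ be smooth. The deformation to the normal bundle of $\{t=0\}$ is
\[
W=\{(y,t',u)\in X'\times\A^p\times\A^1:\ t(y)=ut'\}.
\]
Here $W^\circ=X'\times\mathbb G_m$. With $W'=X_0\times\mathbb G_m$ we get a test, which we call the test of $(\iota,t)$.

\begin{lemme}\label{cone}
Let $\tau$ be the test of $(\iota,t)$, and let $B=\iota_+(M|_{X_0})$, with its $V$-filtration along $t=0$. Up to a fixed shift of $F$,
\[
F_dV^\beta_\tau M=\bigoplus_{k\in\Z}(F_dB\cap V^{\beta-k}B)\,u^k .
\]
\end{lemme}

\paragraph{Proof}
Trivialize $\omega_{\mathbb G_m}$ by $du/u$. Then $M_\tau=\bigoplus_kBu^k$, filtered term by term. Let $\epsilon$ be the vector field $u\partial_u$ with $t$ fixed. It acts on $Bu^k$ by $-k$. The ring $\D_{W,H}$ is generated by $\epsilon$ and the Rees ring $\bigoplus_kV^{-k}\D_{X'}u^k$. So $\bigoplus_kV^{\beta-k}B\,u^k$ is a coherent $\D_{W,H}$-module, and it gives $j_*M_\tau$ when $u$ is inverted.

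The vector field $u\partial_u$ with $t'$ fixed is $\epsilon+\sum t_i\partial_{t_i}$. Therefore (\ref{bfunction}) for $B$ gives (\ref{bfunction}) for this module. By uniqueness it equals $V^\beta_\tau M$. $\square$

\section{A class of filtrations stable under images}

In this section $X$ is projective.

\subsection{Enriched graded modules}

We define a category $\mathcal C$. An object consists of a graded quasi-coherent $\gr\D_X$-module $G$ and, for each test $\tau$ and each $\beta\in\Q$, a morphism
\[
T^\beta_\tau\longrightarrow j_*G_\tau
\]
of graded quasi-coherent $\gr\D_{W,H}$-modules. Morphisms are compatible families of maps of degree $0$. The functors $G\mapsto j_*G_\tau$ are exact, so $\mathcal C$ is abelian, and kernels and cokernels are computed componentwise.

A holonomic module with a good filtration defines the object
\[
\G(M)=\bigl(\gr M,\ (\gr V^\beta_\tau M)_{\tau,\beta}\bigr).
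\]
A morphism $\G(M)\to\G(M')$ is a graded map $\phi:\gr M\to\gr M'$ such that each $\phi_\tau$ sends $\gr V^\beta_\tau M$ into $\gr V^\beta_\tau M'$. By Lemma \ref{cone}, it satisfies
\begin{equation}\label{respect}
(\iota_+\phi)(\gr V^\beta\iota_+M)\subset\gr V^\beta\iota_+M'
\end{equation}
for every pair $(\iota,t)$ and every $\beta$. By Lemma \ref{hodgetest}, $\G$ is exact on Hodge modules.

\subsection{Morphisms between simple Hodge modules}

The next statement is false for the graded modules alone. For instance, the graded module of a Dirac module is a polynomial ring, which has many nonzero maps to its shifts.

\begin{prop}\label{schur}
Let $P$ and $Q$ be simple Hodge modules on $X$. Every nonzero morphism $\phi:\G(P)\to\G(Q)$ is an isomorphism.
\end{prop}

\paragraph{Proof}
Let $Z$ be the support of $P$. For a function $f$ on an affine open set $X_0$, let $i_f:X_0\to X_0\times\A^1$ be the graph embedding and $t$ the last coordinate.

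\emph{Step 1. A morphism $\phi:\G(P)\to\G(Q)$ which vanishes at the generic point of $Z$ is zero.}
Let $X_0$ be an affine open set meeting $Z$. Choose $f$ vanishing on the support of the image of $\phi$, but not identically on $Z$. Then the image of $i_{f+}\phi$ is killed by a power of $t$.

The module $i_{f+}P$ has no nonzero quotient supported in $t=0$. By (H3), $\gr i_{f+}P$ is generated by $\gr V^\beta i_{f+}P$ for small $\beta>0$. By (\ref{respect}), these generators are sent into $\gr V^\beta i_{f+}Q$, on which $t$ is injective. So they are sent to zero.

\emph{Step 2. If $\phi\neq0$, the support of $Q$ is $Z$.}
By Step 1 it contains $Z$. Suppose it is larger. On an affine open set $X_0$ meeting $Z$, choose $f$ vanishing on $Z$ but not on the support of $Q$. The module $\gr i_{f+}P$ is killed by a power of $t$, and it is generated by $\gr V^0i_{f+}P$.

On the other hand, $i_{f+}Q$ is a Hodge submodule of its localization along $t=0$. By (H3), $t$ is therefore injective on $\gr V^0i_{f+}Q$. So $\phi$ vanishes on $X_0$, which contradicts Step 1.

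\emph{Step 3. Generically, $\phi$ comes from a morphism of Higgs bundles.}
Choose a smooth dense open set $Z^\circ\subset Z$ on which $P$ and $Q$ are given by variations $\VV_P$ and $\VV_Q$. Near a point of $Z^\circ$, take coordinates such that $Z=\{z=0\}$. Then
\[
P=\bigoplus_\nu(\omega_{Z^\circ}\otimes\VV_P)\,\partial_z^\nu,
\]
and the summand $\nu=0$ is $V^0P$ for the $V$-filtration along $Z$. The same holds for $Q$. By (\ref{respect}), $\phi$ is induced by a morphism of graded Higgs bundles $\phi^\circ:\gr\VV_P\to\gr\VV_Q$ on $Z^\circ$. It is nonzero by Step 1.

\emph{Step 4. The behaviour of $\phi^\circ$ at the boundary.}
Take an embedded resolution $\mu:\tilde X\to X$ which is an isomorphism outside $Z\setminus Z^\circ$. We require that the strict transform $\tilde Z$ is smooth, and that $\mu^{-1}(Z\setminus Z^\circ)$ is a normal crossing divisor having normal crossings with $\tilde Z$.

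Let $B$ be a component of $\tilde Z\setminus Z^\circ$. Near its generic point, choose an open set $W\subset\tilde X$ with coordinates $(u,y,z)$ such that the divisor is $u=0$ and $\tilde Z$ is $z=0$. With $W'=W^\circ$ and $q=\mu$ we get a test $\tau$, for which
\[
V^\beta_\tau P=\bigoplus_\nu\bigl(\omega_{\tilde Z}(B)\otimes\VV_P^{\geq\beta}\bigr)\partial_z^\nu
\]
as filtered modules, and similarly for $Q$. So at the generic point of $B$,
\begin{equation}\label{parabolic}
\phi^\circ(\gr\VV_P^{\geq\beta})\subset\gr\VV_Q^{\geq\beta}\qquad\text{for all }\beta\in\Q.
\end{equation}

Let $\HH=\mathcal Hom(\VV_P,\VV_Q)$. We claim that $\phi^\circ$ extends to a section of $\gr_0\HH^{\geq0}$ on $\tilde Z$. This sheaf is locally free, so it suffices to work over the discrete valuation ring $R$ of each $B$.

Over $R$, a flag and a periodic chain of lattices can be split simultaneously. So $\VV_P$ has a basis $(v_a)$ adapted to $F$, with weights $\beta_a\in[0,1)$, such that $\VV_P^{\geq\beta}=\bigoplus_aRu^{\lceil\beta-\beta_a\rceil}v_a$. Choose $(v'_b)$ and $\beta'_b$ in the same way for $\VV_Q$. Then
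\[
\HH^{\geq0}=\bigoplus_{a,b}Ru^{\lceil\beta_a-\beta'_b\rceil}\,v_a^*\otimes v'_b .
\]
Condition (\ref{parabolic}) for $\beta=\beta_a$ says that the $(a,b)$ coefficient of $\phi^\circ$ lies in $Ru^{\lceil\beta_a-\beta'_b\rceil}$. This proves the claim.

\emph{Step 5. Conclusion.}
The section $\phi^\circ$ is killed by the Higgs field of $\gr\HH^{\geq0}$. By (H4) for the map from $\tilde Z$ to a point, it is the symbol of a horizontal section $\psi$ of $F_0\HH$. The two local systems are irreducible, so $\psi$ is an isomorphism of connections.

By (H1), $\psi$ identifies the two Hodge filtrations up to a shift. This shift is zero because $\gr_0\psi=\phi^\circ\neq0$. Hence $\psi$ extends to a filtered isomorphism $P\to Q$. The difference $\phi-\G(\psi)$ vanishes at the generic point of $Z$, so it is zero by Step 1. $\square$

\subsection{Images}

Let $\mathcal A\subset\mathcal C$ be the full subcategory of successive extensions of objects $\G(P)$, with $P$ a simple Hodge module. It is stable under shifts of the grading, and it contains $\G(P)$ for every Hodge module $P$.

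We recall an elementary result of Ringel \cite[1.2]{Ri}. Consider a family of nonzero objects of an abelian category, such that every nonzero morphism between two of them is an isomorphism. Then their successive extensions form a subcategory closed under kernels, cokernels and extensions. In this subcategory every object has finite length. By Proposition \ref{schur}, this applies to $\mathcal A$.

\begin{prop}\label{image}
Let $M_0$ and $M_1$ be holonomic modules with good filtrations such that $\G(M_0)$ and $\G(M_1)$ belong to $\mathcal A$. Let $I$ be the image of any $\D_X$-linear map $M_0\to M_1$, with the filtration induced by $M_1$. Then $\G(I)\in\mathcal A$.
\end{prop}

\paragraph{Proof}
After a shift of the filtration of $M_0$, the map is filtered. Consider the spectral sequences of the two-term filtered complexes
\[
M_0\to M_1,\qquad V^\beta_\tau M_0\to V^\beta_\tau M_1,\qquad j_*M_{0,\tau}\to j_*M_{1,\tau},
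\]
the last one being filtered by $j_*F$. The second spectral sequence maps to the third. The third is obtained from the first by the exact functor $G\mapsto j_*G_\tau$.

Thus the pages define objects $E^0_r$ and $E^1_r$ of $\mathcal C$. The differential $d_r:E^0_r\to E^1_r$ is a morphism of $\mathcal C$ after a shift of the grading. We have
\[
E^i_0=\G(M_i),\qquad E^0_{r+1}=\ker d_r,\qquad E^1_{r+1}=\operatorname{coker}d_r .
\]
By induction all these objects belong to $\mathcal A$.

The kernels $B_r$ of $\G(M_1)\to E^1_r$ form an increasing sequence of subobjects in $\mathcal A$, so this sequence is stationary. Since the filtrations are exhaustive, the union of the $B_r$ is, in each component, the graded module of the image with the induced filtration. By exactness of $V^\beta$, the image of $V^\beta_\tau M_0$ is $V^\beta_\tau I$. The filtration induced on it by $V^\beta_\tau M_1$ is its own, because $F_kI_\tau=I_\tau\cap F_kM_{1,\tau}$. Hence $\G(I)=B_r$ for large $r$. $\square$

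\section{Logarithmic connections}

In this section $Y$ is projective and connected, $D=\sum D_i$ is a normal crossing divisor, and $U=Y\setminus D$. We consider a vector bundle $E$ with an integrable logarithmic connection such that
\begin{equation}\label{residues}
\text{all eigenvalues of the residues of $E$ belong to }\ker\lambda .
\end{equation}

\subsection{The Simpson filtration}

\begin{lemme}\label{chern}
The rational Chern classes of $E$ vanish, and $(E,\nabla)$ is slope semistable for any polarization.
\end{lemme}

\paragraph{Proof}
Up to sign, the Atiyah class $\mathrm{at}(E)$ is the image of the residues under the connecting map of the residue sequence \cite[Appendix B]{EV}. Multiply this relation by $\mathrm{at}(E)^{k-1}$ and take traces. This expresses $\mathrm{tr}(\mathrm{at}(E)^k)$, up to sign, as the sum of the Gysin images of the classes $\mathrm{tr}(\Res_i\circ\,\mathrm{at}(E|_{D_i})^{k-1})$.

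Let $E|_{D_i}=\bigoplus_\alpha E_{i,\alpha}$ be the decomposition into generalized eigenbundles of $\Res_i$. The nilpotent part of $\Res_i$ does not contribute to the trace. Indeed, after a modification of $D_i$ it is strictly triangular for a flag of subbundles, and the trace is additive along such a flag. Writing $\iota_i$ for the inclusion of $D_i$, we obtain for $k\geq1$
\[
k\,\ch_k(E)=-\sum_{i,\alpha}\alpha\cdot\iota_{i*}\ch_{k-1}(E_{i,\alpha})\quad\text{in }\C\otimes_\Q H^{2k}(Y,\Q).
\]
All the characteristic classes in this formula are rational. Applying $\lambda\otimes1$ gives $\ch_k(E)=0$.

Let $E'\subset E$ be saturated and stable under $\nabla$. Apply the case $k=1$ to its restriction to a general complete intersection curve. Its residues satisfy (\ref{residues}), so $E'$ has degree zero. $\square$

\begin{definition}
A filtration $F$ of $E$ by subbundles is \emph{admissible} if $\nabla F_k\subset\Omega^1_Y(\log D)\otimes F_{k+1}$, and if the graded logarithmic Higgs bundle $\gr E$ is a successive extension of bundles $\gr\VV_l^{\geq0}$. Here the $\VV_l$ are variations on $U$ with unipotent local monodromy.
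\end{definition}

Each $\VV_l^{\geq0}$ itself satisfies (\ref{residues}), and its Hodge filtration is admissible.

\begin{prop}\label{simpson}
The connection $E$ has an admissible filtration.
\end{prop}

\paragraph{Proof}
We use three known results.
\begin{enumerate}
\item A slope semistable logarithmic connection has a Griffiths transverse filtration whose graded Higgs sheaf is torsion free and slope semistable (\cite[Theorem 5.5]{La14}, extending \cite{Si10}).
\item A torsion free, slope semistable logarithmic Higgs sheaf with vanishing rational Chern classes is locally free. The factors of a slope Jordan--H\"older filtration are locally free too, with vanishing rational Chern classes (\cite[Theorems 2.1 and 2.2]{La22}, and \S2.3 there for characteristic zero).
\item A slope stable graded logarithmic Higgs bundle with vanishing rational Chern classes is of the form $\gr\VV^{\geq0}$, for a variation $\VV$ with unipotent local monodromy. This is \cite[Theorem 1.4]{Mo} for the trivial parabolic structure. Uniqueness of the harmonic metric makes the grading orthogonal, and the monodromy and the extension are identified in \cite{Si90}.
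\end{enumerate}
By Lemma \ref{chern}, (1) and (2), $E$ has a filtration such that $\gr E$ is a semistable Higgs bundle with vanishing Chern classes.

Take a maximal chain of saturated graded Higgs subsheaves of degree zero in $\gr E$. Its factors are stable among graded Higgs sheaves. They are also stable as Higgs sheaves, because the leading terms of a Higgs subsheaf form a graded Higgs subsheaf of the same rank and degree. We conclude by (2) and (3). $\square$

\subsection{Direct images}

Let $\pi:Y\to X$ be a morphism to a projective variety. Suppose that $a=\pi|_U$ is affine and quasi-finite. We write $a_*E$ and $a_!E$ for the direct images of the $\D_U$-module $\omega_U\otimes E|_U$. Put $E_*=E$ and $E_!=E(-D)$.

\begin{prop}\label{direct}
Let $E$ have an admissible filtration, and let $?$ be $*$ or $!$. Then $K(E_?,\D_X)$ defines a good filtration on $M=a_?E$, and $\G(M)\in\mathcal A$.
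\end{prop}

The proof describes $V^\beta_\tau M$ by a logarithmic complex. For Hodge modules, related descriptions of the $V$-filtration are found in \cite[\S3]{Sa90}, \cite{CM} and \cite{DY}.

\paragraph{Proof}
\emph{Step 1. The filtration of $M$.}
By (\ref{residues}), no residue of $E$ has a nonzero integer eigenvalue. So, forgetting the filtration, $K(E_?,\D_X)$ represents $a_?E$. This is the logarithmic comparison of \cite{De70} and its dual (see \cite[Appendix A]{EV}).

For $E=\VV_l^{\geq0}$, the complex $\gr K(E_?,\D_X)$ is concentrated in degree $0$ by (H4). By extensions this holds for every admissible $E$. We get a good filtration on $M$, with $\gr M=H^0\gr K(E_?,\D_X)$. For $E=\VV_l^{\geq0}$ it is the Hodge filtration.

\emph{Step 2. A model for a test.}
Fix a test $\tau$. We may suppose $W$ connected; let $m=\dim W$. Take the closure of $Y\times_XW'$ in $Y\times W$ and resolve it, without changing it over $W^\circ$. We get a variety $Y'$ with morphisms $r:Y'\to Y$ and $\pi':Y'\to W$. The morphism $\pi'$ is projective, and we may arrange that $D'=r^{-1}D\cup\pi'^{-1}H$ has normal crossings. The restriction of $\pi'$ to $U'=Y'\setminus D'=U\times_XW'$ is affine and quasi-finite.

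The eigenvalues of the residues of $r^*E$ are integer combinations of those of $E$. So $r^*E$ satisfies (\ref{residues}). Write $\Delta=\pi'^*H=\sum e_iD'_i$. Put $D'_*=0$, and let $D'_!$ be the sum of the components of $D'$ which are not in $\Delta$. For $\beta\in\Q$, define
\[
E^\beta=r^*E\bigl(-\lceil\beta\Delta\rceil-D'_?\bigr),\qquad K^\beta=K(E^\beta,\D_{W,H}).
\]
By smooth base change, the restriction of $K^\beta$ to $W^\circ$ is the filtered module $M_\tau$. Since $\D_{W,H}\,u=u\,\D_{W,H}$, right multiplication by $u$ identifies $K^\beta$ with $K^{\beta+1}$.

\emph{Step 3. The complex $\gr K^\beta$ is a Cohen--Macaulay module of dimension $m$, placed in degree $0$.}
We first prove the same statement for $\gr K(E^\beta,\D_W)$. By extensions we may suppose $E=\VV^{\geq0}$ for a variation $\VV$.

Choose $\beta'\in\Q$ slightly smaller than $\beta$, and replace the connection of $E^\beta$ by $\nabla-\beta'du/u$. This does not change the graded Higgs bundle. On $U'$, the new connection is the variation obtained by twisting $r^*\VV$ by a character of finite order. Along a component $D'_i$ of $\Delta$, its residue has the eigenvalue $\lceil\beta e_i\rceil-\beta'e_i\in(0,1)$. Along the other components the eigenvalue is $0$ in the case $*$, and $1$ in the case $!$. By (H4), $\gr K(E^\beta,\D_W)$ is the graded module of a Hodge module on $W$. The statement follows from (H1).

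Now take local coordinates on $W$ which include $u$. Put $A=\gr\D_{W,H}$, and let $\vartheta\in A$ be the symbol of $u\partial_u$. There is an exact sequence of flat $\OO_W$-modules
\[
0\to A[\xi]\stackrel{u\xi-\vartheta}{\longrightarrow}A[\xi]\to\gr\D_W\to0,
\]
in which $\xi$ is sent to the symbol of $\partial_u$. So $\gr K(E^\beta,\D_W)$ is the cone of $u\xi-\vartheta$ acting on $(\gr K^\beta)[\xi]$.

This element has degree $1$, and the gradings are bounded below. The long exact sequence and the graded Nakayama lemma give $H^i\gr K^\beta=0$ for $i\neq0$. Put $C^\beta=H^0\gr K^\beta$. The same sequence shows that $u\xi-\vartheta$ is injective on $C^\beta[\xi]$, and that
\begin{equation}\label{quotient}
C^\beta[\xi]/(u\xi-\vartheta)\quad\text{is Cohen--Macaulay of dimension }m .
\end{equation}
For a graded module, the Cohen--Macaulay property can be checked along the zero section, where $u\xi-\vartheta$ vanishes. Hence $C^\beta[\xi]$ is Cohen--Macaulay of dimension $m+1$, and $C^\beta$ is Cohen--Macaulay of dimension $m$.

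Consequently $L^\beta=H^0K^\beta$ is a coherent $\D_{W,H}$-module with a good filtration, and $\gr L^\beta=C^\beta$.

\emph{Step 4. The action of $u\partial_u$ modulo $u$.}
By Step 3, $L^\beta/L^\beta u$ is the $H^0$ of the complex defined like $K^\beta$, with coefficients in $E^\beta/E^{\beta+1}$. Likewise $C^\beta/uC^\beta$ is the $H^0$ of its graded complex.

The sheaf $E^\beta/E^{\beta+1}$ is a successive extension of sheaves $E''|_{D'_i}$, with $D'_i$ a component of $\Delta$. Here $E''$ is a twist of $r^*E$ by a divisor supported on $D'$, whose coefficient $-k$ along $D'_i$ satisfies $\beta\leq k/e_i<\beta+1$. The eigenvalues $\alpha$ of $\Res_i(E'')$ satisfy $\lambda(\alpha)=k$.

Let $y_i$ be a local equation of $D'_i$. The logarithmic vector field $y_i\partial_{y_i}$ is well defined on $D'_i$. By Cartan's formula, contraction with it is a homotopy between zero and the residue of the connection on $E''|_{D'_i}\otimes\pi'^*\D_{W,H}$. This residue is the sum of $\Res_i(E'')$ and of left multiplication by $e_iu\partial_u$. But $u\partial_u$ is central in $\D_{W,H}/u\D_{W,H}$. So right multiplication by $-u\partial_u$ is homotopic to $\Res_i(E'')/e_i$. It follows that
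\begin{equation}\label{roots}
\begin{array}{c}
L^\beta/L^\beta u\ \text{is killed by}\ b(-u\partial_u),\\[2pt]
\text{for some $b\neq0$ with roots in }\lambda^{-1}([\beta,\beta+1)).
\end{array}
\end{equation}
On the graded complex, the same contraction makes $-e_i\vartheta$ homotopic to the residue of the Higgs field, which is nilpotent. So $\vartheta$ is nilpotent on $C^\beta/uC^\beta$.

\emph{Step 5. We have $L^\beta=V^\beta_\tau M$ as filtered modules.}
By Step 4, the support of $(C^\beta/uC^\beta)[\xi]$ lies in $u=\vartheta=0$. It is therefore contained in the support of the module (\ref{quotient}). Hence $\dim C^\beta/uC^\beta\leq m-1$. Since $C^\beta$ is Cohen--Macaulay of dimension $m$, multiplication by $u$ is injective on it.

So $C^\beta$ embeds in $j_*\gr M_\tau$. This means that $L^\beta$ embeds in $j_*M_\tau$, with $F_kL^\beta=L^\beta\cap j_*F_kM_\tau$. The coherent modules $L^\beta u^k$, $k\in\Z$, exhaust $j_*M_\tau$. By (\ref{roots}) they form a good $V$-filtration satisfying (\ref{bfunction}). The claim follows by uniqueness.

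\emph{Step 6. Conclusion.}
We have shown that $\G(M)$ consists of $H^0\gr K(E_?,\D_X)$ and of the modules $H^0\gr K^\beta$, the structure maps being restriction to $W^\circ$. This description is functorial in the graded Higgs bundle $\gr E$.

The vanishing in Steps 1 and 3 holds for any graded Higgs bundle which is a successive extension of the $\gr\VV_l^{\geq0}$. The functor is therefore exact on such bundles. So $\G(M)$ is a successive extension of its values on the $\gr\VV_l^{\geq0}$. By the same description, these values are the objects $\G(a_?\VV_l)$, which belong to $\mathcal A$. $\square$

\section{Resolutions of length $n$}

\subsection{Existence of Cohen--Macaulay filtrations}

\begin{theo}\label{main}
Let $M$ be a regular holonomic $\D$-module on a smooth quasi-projective variety $X$ of dimension $n$. Let $\Sigma$ be a finite set of tests on $X$. There exist a good filtration $F$ of $M$ and simple Hodge modules $P_1,\dots,P_N$ on $X$ such that:
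\begin{enumerate}
\item $\gr M$ has a filtration by graded submodules with quotients $\gr P_1,\dots,\gr P_N$;
\item for $\tau\in\Sigma$, the induced filtration of $\gr V^0_\tau M\subset j_*(\gr M)_\tau$ has quotients $\gr V^0_\tau P_1,\dots,\gr V^0_\tau P_N$.
\end{enumerate}
In particular, $\gr M$ is Cohen--Macaulay of dimension $n$.
\end{theo}

\paragraph{Proof}
We extend $M$ to a regular holonomic module on a projective compactification of $X$. A test on $X$ is a test on the compactification. So we may suppose that $X$ is projective. We argue by induction on the length of $M$.

\emph{Suppose that $M$ is simple.} Then $M$ is the image of $\kappa_!L\to\kappa_*L$, where $\kappa:Z^\circ\to X$ is the inclusion of a connected smooth affine locally closed subvariety, and $L$ is a regular connection on $Z^\circ$.

Choose a projective normal crossing compactification of $Z^\circ$ to which $\kappa$ extends. Let $e$ be a common denominator of the numbers $\lambda(\alpha)$, where $\alpha$ runs through the exponents of $L$ along the boundary. Kawamata's covering lemma \cite[Theorem 17]{Kaw} gives a smooth finite cover $Y$ on which all multiplicities of the pulled back boundary components are divisible by $e$.

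After adding the branch divisor to the boundary, we get a finite \'etale cover $U\to Z^\circ$, where $U$ is affine and $D=Y\setminus U$ has normal crossings. The exponents $\alpha$ of $L|_U$ along $D$ satisfy $\lambda(\alpha)\in\Z$. By \cite{De70}, $L|_U$ has a logarithmic extension $E$ satisfying (\ref{residues}).

Let $a:U\to X$ be the natural map. Since $L$ is a direct summand of the direct image of $L|_U$, the modules $\kappa_!L$ and $\kappa_*L$ are direct summands of $a_!E$ and $a_*E$. So $M$ is the image of a morphism $a_!E\to a_*E$. Propositions \ref{simpson}, \ref{direct} and \ref{image} give a good filtration with $\G(M)\in\mathcal A$. This proves (1), and (2) for all tests.

\emph{Suppose that $0\to M'\to M\to M''\to0$ is exact}, and that $M'$ and $M''$ have filtrations $F'$ and $F''$ as in the statement. Lift coherent generating subsheaves of $(M'',F'')$ to coherent subsheaves of $M$. They generate a submodule of $M$ with a good filtration $F^0$ whose image is $F''$. For $c\in\mathbb N$, put
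\[
F^{(c)}_kM=F^0_k+F'_{k+c}M' .
\]
This is a good filtration of $M$ with image $F''$. For large $c$ we have $F^0_k\cap M'\subset F'_{k+c}M'$ for all $k$. Then $F^{(c)}$ induces a shift of $F'$ on $M'$, which gives (1).

Let $\tau\in\Sigma$. By Lemma \ref{hodgetest}, $\gr V^0_\tau M''$ is coherent. On a finite affine cover of $W$, choose finitely many sections $s_\nu\in F_{k_\nu}V^0_\tau M''$ whose symbols generate it. Lift them to sections of $V^0_\tau M$.

The union over $c$ of the sheaves $j_*F^{(c)}_kM_\tau$ is the inverse image of $j_*F''_kM''_\tau$. So for large $c$ the lift of each $s_\nu$ lies in $F^{(c)}_{k_\nu}$. Then $F^{(c)}_kV^0_\tau M\to F_kV^0_\tau M''$ is onto for all $k$, and
\[
0\to\gr V^0_\tau M'\to\gr V^0_\tau M\to\gr V^0_\tau M''\to0
\]
is exact. As $\Sigma$ is finite, one value of $c$ works for all its tests. This gives (2). $\square$

\begin{cor}\label{vanishing}
For the filtration of Theorem \ref{main}, the filtered dual complex of $(M,F)$ is strict. If $X$ is projective and $\mathcal L$ is an ample line bundle, then for all $k$
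\[
\begin{array}{ll}
H^i(X,\gr_k\mathrm{DR}(M)\otimes\mathcal L)=0&\text{for }i>0,\\[2pt]
H^i(X,\gr_k\mathrm{DR}(M)\otimes\mathcal L^{-1})=0&\text{for }i<0,
\end{array}
\]
where $\mathrm{DR}(M)$ is placed in degrees $-n,\dots,0$.
\end{cor}

\paragraph{Proof}
Since $\gr M$ is Cohen--Macaulay, the graded complex of the filtered dual has cohomology in one degree only. This implies strictness. The complex $\gr_k\mathrm{DR}(M)$ is an exact functor of $\gr M$, and the vanishing holds for each $P_l$ by \cite[2.33]{Sa90}. $\square$

\subsection{Minimal filtered and bifiltered resolutions}

Let $S\subset X$ be a smooth closed subvariety. Let $(V_kM)_{k\in\Z}$ be the increasing Kashiwara--Malgrange filtration along $S$. We normalize it so that the eigenvalues of $-\sum t_i\partial_{t_i}$ on $V_0M/V_{-1}M$ have real part in $[0,1)$. For $x\in X$, let $M_x$ be the germ at $x$ of the associated analytic module.

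\begin{theo}\label{length}
A regular holonomic $\D_X$-module $M$ has a good filtration $F$ with the following properties.
\begin{enumerate}
\item The bifiltration $F_{d,k}M=F_dM\cap V_kM$ is good. Both $\gr M$ and $\bigrad M$ are Cohen--Macaulay of dimension $n$.
\item For every $x$ in the support of $M$, the minimal filtered free resolution of $M_x$ has length $n$. If moreover $x\in S$, its minimal bifiltered free resolution has length $n$.
\end{enumerate}
No free resolution of $M_x\neq0$ is shorter.
\end{theo}

\paragraph{Proof}
We first choose $\lambda$. Let $\Lambda$ be the finite set of eigenvalues on $V_0M/V_{-1}M$. Consider the $\Q$-linear maps from the span of $\Lambda\cup\{1\}$ to $\mathbb R$ which send $1$ to $1$ and vanish on the elements of $\Lambda$ with real part zero. They form an affine space defined over $\Q$, which contains the real part.

A rational point close to the real part extends to a map $\lambda$ with $\lambda(\Lambda)\subset[0,1)$. By uniqueness, $V_kM=V^{-k}M$.

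Cover $S$ by finitely many charts in which $S=\{t=0\}$. Let $\Sigma$ consist of the tests of the corresponding pairs $(\mathrm{id},t)$, and take $F$ as in Theorem \ref{main}. For $\tau\in\Sigma$, Lemma \ref{cone} gives
\[
\gr V^0_\tau M=\bigoplus_k\gr(V_kM)\,u^k,\qquad\gr V^0_\tau M\big/u\gr V^0_\tau M=\bigrad M .
\]
By Theorem \ref{main} and Lemma \ref{hodgetest}, the first module is coherent over $\gr\D_{W,H}$. The vector field $\epsilon$ of the proof of Lemma \ref{cone} preserves $F$, so its symbol acts by zero. The module is therefore coherent over $\bigoplus_k\gr(V_k\D_X)u^k$. Lifting bihomogeneous generators and using induction on $d$, we see that $(F_{d,k}M)$ is good.

Multiplication by $u$ is injective on each $\gr V^0_\tau P_l$. So $\bigrad M$ is a successive extension of their reductions modulo $u$. Here $H$ is the normal bundle of $S$, and $\gr\D_H=\bigrad\D_X$. By Lemma \ref{hodgetest}, $\bigrad M$ is Cohen--Macaulay of dimension $n$. This proves (1).

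These properties pass to the analytic germs by flatness. The rings $\gr\D$ and $\bigrad\D$ are regular of dimension $2n$ at their homogeneous maximal ideals. By the Auslander--Buchsbaum formula, the minimal resolutions of $\gr M_x$ and $\bigrad M_x$ have length at most $n$. They have the same Betti numbers as the minimal filtered and bifiltered resolutions of $M_x$. For the first, see \cite{GO}. For the second, this is \cite[Theorem 1.1]{Ar}, which applies because the bifiltration is good and $F_{d,k}=F_d\cap V_k$.

Finally $\mathrm{Ext}^n_\D(M_x,\D)\neq0$ when $M_x\neq0$, so every free resolution has length at least $n$. $\square$

\medskip
\emph{Remark:} for functions $f=(f_1,\dots,f_p)$ on $X$, the theorem applies to $i_{f+}M$ and $S=X\times0$. It gives bifiltered resolutions of length $n+p$, whatever the singularities of $f$ and of $M$.

\subsection{Exponential twists}

Let $\rho:X\times\A^1\to X$ be the projection, and let $t$ be the coordinate of $\A^1$. For a $\D$-module $N$ on $X\times\A^1$, the direct image of $N\otimes e^t$ is the complex $\partial_t-1:N\to N$ of sheaves on $X$, in degrees $-1$ and $0$. We denote its cokernel by $\Phi(N)$. We filter it by means of a subcomplex of the kind introduced by Kontsevich and Yu in irregular Hodge theory; see \cite{ESY}.

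\begin{theo}\label{exp}
Let $N$ be regular holonomic on $X\times\A^1$. Then $\partial_t-1$ is injective on $N$, and $\Phi(N)$ has a good filtration whose graded module is of Hodge type, hence Cohen--Macaulay.
\end{theo}

\paragraph{Proof}
Let $j:X\times\A^1\to X\times\PP^1$ be the inclusion and $\bar\rho:X\times\PP^1\to X$ the projection. Let $\tau$ be the test with $W=X\times(\PP^1\setminus0)$, $u=1/t$ and $W'=W^\circ$. We filter $N$ by Theorem \ref{main}, with $\Sigma=\{\tau\}$. The filtered sheaves $N$ and $V^0_\tau N$ glue to a filtered subsheaf $\tilde N$ of $j_*N$.

The vector field $\partial_t=-u^2\partial_u$ sends $V^k_\tau N$ into $V^{k+1}_\tau N$. So it is locally nilpotent on $j_*N/\tilde N$, and $\partial_t-1$ is bijective on this quotient. The direct image of $N\otimes e^t$ is therefore represented by
\[
R\bar\rho_*\bigl[\tilde N\stackrel{\partial_t-1}{\longrightarrow}\tilde N\bigr].
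\]
We filter it by the complexes $F_{k-1}\tilde N\to F_k\tilde N$. The graded complex is
\[
\Psi(N)=R\bar\rho_*\bigl[\gr\tilde N\stackrel{\partial_t}{\longrightarrow}\gr\tilde N\bigr].
\]
It suffices to show that $\Psi(N)$ is a module of Hodge type placed in degree $0$. By Theorem \ref{main}, we may replace $N$ by a simple Hodge module $P$. The Hodge modules $H^i\rho_*P$ vanish for $i\neq-1,0$.

Suppose $H^{-1}\rho_*P\neq0$. By adjunction and simplicity, $P=P_0\boxtimes\omega_{\A^1}$ for a Hodge module $P_0$ on $X$. Then $\tilde P=P_0\boxtimes\OO_{\PP^1}(-1)$, and $\Psi(P)=0$.

Suppose $H^{-1}\rho_*P=0$. Near $u=0$, the complex $\partial_u:j_*P\to j_*P$ is filtered quasi-isomorphic to its subcomplex $V^1\to V^0$, by (H3). Since $V^1=V^{-1}u^2$, it follows from (H2) that
\[
R\bar\rho_*\bigl[\gr\tilde P(\infty)\stackrel{\partial_t}{\longrightarrow}\gr\tilde P\bigr]=\gr H^0\rho_*P,
\]
where $\tilde P(\infty)$ is defined like $\tilde P$, with $V^{-1}_\tau$ in place of $V^0_\tau$. The complex defining $\Psi(P)$ is a subcomplex of this one. The quotient is $\gr(V^{-1}_\tau P/V^0_\tau P)$, in degree $-1$. So $\Psi(P)$ is concentrated in degree $0$, and up to shifts of the gradings there is an exact sequence
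\[
0\to\gr(V^{-1}_\tau P/V^0_\tau P)\to H^0\Psi(P)\to\gr H^0\rho_*P\to0 .
\]
The outer terms are of Hodge type, by Lemma \ref{hodgetest} and (H1). $\square$

\begin{cor}\label{fourier}
Let $g:X'\to X$ be a morphism, $f$ a regular function on $X'$, and $M$ a regular holonomic $\D_{X'}$-module. Each module $H^ig_*(M\otimes e^f)$ has a good filtration whose graded module is Cohen--Macaulay. In particular this holds for the Fourier transform of any regular holonomic module on $\A^n$.
\end{cor}

\paragraph{Proof}
By Theorem \ref{exp}, $\Phi$ is exact on regular holonomic modules. The projection formula then gives $H^ig_*(M\otimes e^f)=\Phi\bigl(H^i(g,f)_*M\bigr)$, and $H^i(g,f)_*M$ is regular holonomic. For the Fourier transform, take $X'=\A^n\times\A^n$, the second projection for $g$, the duality pairing for $f$, and the inverse image of the given module by the first projection for $M$. $\square$

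\begin{thebibliography}{99}

\bibitem{Ar} R.~Arcadias, Minimal resolutions of geometric $\D$-modules, arXiv:0903.4025.

\bibitem{Bj} J.-E.~Bj\"ork, \emph{Analytic $\D$-modules and applications}, Kluwer, 1993.

\bibitem{BSY} P.~Bressler, M.~Saito, B.~Youssin, Filtered perverse complexes, Math. Res. Lett. 5 (1998).

\bibitem{CM} Q.~Chen, M.~Musta\c{t}\u{a}, A birational description of the minimal exponent, arXiv:2502.07233.

\bibitem{DY} D.~Davis, R.~Yang, On the Hodge and $V$-filtrations of mixed Hodge modules, arXiv:2503.16619.

\bibitem{De70} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{De87} P.~Deligne, Un th\'eor\`eme de finitude pour la monodromie, in \emph{Discrete groups in geometry and analysis}, Progr. Math. 67, Birkh\"auser, 1987.

\bibitem{DS} M.~Dettweiler, C.~Sabbah, Hodge theory of the middle convolution, Publ. RIMS 49 (2013).

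\bibitem{ESY} H.~Esnault, C.~Sabbah, J.-D.~Yu, $E_1$-degeneration of the irregular Hodge filtration, J. Reine Angew. Math. 729 (2017).

\bibitem{EV} H.~Esnault, E.~Viehweg, Logarithmic de Rham complexes and vanishing theorems, Invent. Math. 86 (1986).

\bibitem{GO} M.~Granger, T.~Oaku, Minimal filtered free resolutions for analytic $D$-modules, J. Pure Appl. Algebra 191 (2004).

\bibitem{Ka} M.~Kashiwara, Vanishing cycle sheaves and holonomic systems of differential equations, in Lecture Notes in Math. 1016, Springer, 1983.

\bibitem{KK} M.~Kashiwara, T.~Kawai, On holonomic systems of microdifferential equations III, Publ. RIMS 17 (1981).

\bibitem{Kaw} Y.~Kawamata, Characterization of abelian varieties, Compositio Math. 43 (1981).

\bibitem{La14} A.~Langer, Semistable modules over Lie algebroids in positive characteristic, Doc. Math. 19 (2014).

\bibitem{La22} A.~Langer, Nearby cycles and semipositivity in positive characteristic, J. Eur. Math. Soc. 24 (2022). Numbering as in arXiv:1902.05745.

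\bibitem{Mo} T.~Mochizuki, \emph{Kobayashi--Hitchin correspondence for tame harmonic bundles and an application}, Ast\'erisque 309 (2006).

\bibitem{OT} T.~Oaku, N.~Takayama, Minimal free resolutions of homogenized $D$-modules, J. Symbolic Comput. 32 (2001).

\bibitem{Ri} C.~M.~Ringel, Representations of $K$-species and bimodules, J. Algebra 41 (1976).

\bibitem{SS} C.~Sabbah, C.~Schnell, \emph{The MHM project}, book in preparation, available from the authors' web pages.

\bibitem{Sa88} M.~Saito, Modules de Hodge polarisables, Publ. RIMS 24 (1988).

\bibitem{Sa90} M.~Saito, Mixed Hodge modules, Publ. RIMS 26 (1990).

\bibitem{Si90} C.~Simpson, Harmonic bundles on noncompact curves, J. Amer. Math. Soc. 3 (1990).

\bibitem{Si10} C.~Simpson, Iterated destabilizing modifications for vector bundles with connection, in \emph{Vector bundles and complex geometry}, Contemp. Math. 522, Amer. Math. Soc., 2010.

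\end{thebibliography}

\end{document}
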